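\documentclass[11pt, twoside, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mather}{\operatorname{Mather}}

\begin{document}
\title{A short proof of the existence of calibrated configurations in almost periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Frenkel-Kontorova type models over a minimal dynamical system, Garibaldi, Petite and Thieullen proved that every environment in the projected Mather set admits a calibrated configuration. For one-dimensional almost crystalline models, they proved that this set meets all orbits uniformly, so that every environment admits one. We give short, self-contained proofs of both theorems. The second rests on a simple alternative. A calibrated configuration that stays in the Mather set is either unbounded, and minimality of the flow gives the result, or bounded, and it can be copied into every environment. Neither the twist condition nor unique ergodicity is used. We also show that, in dimension one, calibrated configurations exist in every environment for any continuous superlinear Lagrangian.

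\medskip
\noindent\textbf{Mathematical subject classification:} 37B50, 37J50, 49L20, 52C23
\end{abstract}

\section{Introduction}

A \emph{configuration} is a finite or infinite sequence of points $x_k\in\R^d$, seen as the positions of the atoms of a chain. Given an \emph{interaction energy} $E:\R^d\times\R^d\to\R$, write
\[
E(x_m,\ldots,x_n):=\sum_{k=m}^{n-1}E(x_k,x_{k+1}).
\]
The configuration is \emph{minimizing} when no finite piece of it can be made cheaper by moving its inner atoms. It is \emph{calibrated} when this remains true if atoms may also be inserted or removed, the energy of each bond being measured from the ground energy.

For periodic twist interactions on the line, minimizing configurations were described by Aubry and Le Daeron \cite{AL}. For periodic interactions in any dimension, calibrated configurations are provided by discrete weak KAM theory (see \cite{Gomes,GT,Zav}). On a one-dimensional quasicrystal, Gambaudo, Guiraud and Petite \cite{GGP} constructed minimizing configurations with prescribed rotation number. Calibrated configurations in aperiodic media were obtained by Garibaldi, Petite and Thieullen \cite{GPT17}, in the following framework.

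\begin{definition}
An almost periodic interaction model $(\Omega,\{\tau_t\}_{t\in\R^d},L)$ consists of a compact metric space $\Omega$ of environments, a continuous action $\tau$ of $\R^d$ on $\Omega$ which is minimal (all orbits are dense), and a continuous Lagrangian $L:\Omega\times\R^d\to\R$. The interaction energy in the environment $\omega$ is
\[
E_\omega(x,y):=L(\tau_x(\omega),y-x).
\]
The Lagrangian is superlinear if $L(\omega,t)/\|t\|\to+\infty$ as $\|t\|\to+\infty$, uniformly in $\omega$.
\end{definition}

These energies are stationary: $E_\omega(x+t,y+t)=E_{\tau_t(\omega)}(x,y)$. All Lagrangians below are superlinear, hence bounded from below.

\begin{example}\label{ex:FK}
Let $d=1$ and $L(\omega,t)=\frac12(t-\lambda)^2+V(\omega)$, with $V$ continuous. The rotation flow on a circle gives the periodic Frenkel-Kontorova model. The translation flow on the hull of a quasicrystal, with $V$ depending only on the pattern near the origin, gives models of the kind studied in \cite{GGP}. An irrational flow on $\mathbb{T}^2$ gives a quasi-periodic potential.
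\end{example}

Put $e_n:=\inf_{\omega}\inf_{x_0,\ldots,x_n}E_\omega(x_0,\ldots,x_n)$, with $e_0=0$. This sequence is superadditive and $e_n/n$ is bounded, so the first limit in the next definition exists and is finite.

\begin{definition}
The ground energy is $\bar E:=\lim_{n\to+\infty}e_n/n$. The Ma\~n\'e potential is
\[
S_\omega(x,y):=\inf_{p\geq1}\ \inf_{x=y_0,\ldots,y_p=y}\big[E_\omega(y_0,\ldots,y_p)-p\bar E\big].
\]
A configuration $\{x_k\}_{k\in\Z}$ is calibrated for $E_\omega$ if
\[
\forall\,m<n,\qquad E_\omega(x_m,\ldots,x_n)-(n-m)\bar E=S_\omega(x_m,x_n).
\]
\end{definition}

The Mather set is defined through holonomic measures, a notion due to Ma\~n\'e \cite{Mane}.

\begin{definition}
A Borel probability $\mu$ on $\Omega\times\R^d$ is holonomic if
\[
\forall\,f\in C^0(\Omega),\qquad\int f(\tau_t(\omega))\,\mu(d\omega,dt)=\int f(\omega)\,\mu(d\omega,dt).
\]
It is minimizing if, in addition, $\int L\,d\mu=\bar E$. The Mather set $\Mather(L)$ is the union of the supports of the minimizing measures. Its image under $pr:\Omega\times\R^d\to\Omega$ is the projected Mather set.
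\end{definition}

The first theorem that we reprove is theorem 8 of \cite{GPT17} (numbers refer to the arXiv version).

\begin{theorem}\label{thm:1}
Let $(\Omega,\{\tau_t\}_{t\in\R^d},L)$ be an almost periodic interaction model with $L$ superlinear. Every $\omega\in pr(\Mather(L))$ admits a calibrated configuration $\{x_k\}_{k\in\Z}$ with $x_0=0$ and $\sup_k\|x_{k+1}-x_k\|<+\infty$.
\end{theorem}

The second, theorem 10 of \cite{GPT17}, concerns \emph{almost crystalline} models. These are the one-dimensional models in which the flow is uniquely ergodic and $L$ is superlinear, weakly twist (a sign condition on $\partial^2E_\omega/\partial x\partial y$) and \emph{locally transversally constant}. The last notion is recalled in section~\ref{sec:boxes}. We only need the following consequence of it.

\begin{definition}
Let $d=1$. We call $L$ repetitive if, for every $\omega\in\Omega$ and $r>0$, there is $T>0$ with this property: for every $\omega'\in\Omega$ there is $s\in[-T,T]$ such that
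\[
\forall\,|x|,|y|<r,\qquad E_{\omega'}(x+s,y+s)=E_\omega(x,y).
\]
\end{definition}

\begin{theorem}\label{thm:2}
Let $(\Omega,\{\tau_t\}_{t\in\R},L)$ be a one-dimensional almost periodic interaction model with $L$ superlinear.
\begin{enumerate}
\item There is $D>0$ such that every $\omega\in\Omega$ admits a calibrated configuration $\{x_k\}_{k\in\Z}$ with $|x_0|\leq D$ and $|x_{k+1}-x_k|\leq D$ for all $k$.
\item If $L$ is locally transversally constant, or more generally repetitive, then the projected Mather set meets all orbits uniformly: there is $R>0$ such that
\[
\forall\,\omega\in\Omega,\quad\exists\,s\in[-R,R],\qquad\tau_s(\omega)\in pr(\Mather(L)).
\]
\end{enumerate}
\end{theorem}

For almost crystalline models, these two items are the conclusions of theorem 10 of \cite{GPT17}. Here no twist, differentiability or unique ergodicity is assumed.

In \cite{GPT17}, theorem~\ref{thm:1} is derived from a duality formula for $\bar E$, proved by the Hahn-Banach theorem or by a minimax theorem, and from a study of subadditive cocycles. We keep two ideas of that proof, the use of approximate sub-actions and the Markov extension of a holonomic measure. Duality is avoided by writing the sub-actions explicitly, with the usual infimum formula of weak KAM theory (see \cite{Zav}) taken slightly below the level $\bar E$.

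The proof in \cite{GPT17} that the Mather set meets every orbit goes through Aubry's crossing lemma, the ordering and equidistribution of minimizers, Kakutani-Rohlin towers, transverse measures, and a lower bound on rotation numbers. We replace all these steps by the alternative between bounded and unbounded configurations. Moving a piece of a configuration to another occurrence of the same pattern is a device of \cite{GGP}, and \cite{GPT17} applies it to constant configurations when $\min_\omega L(\omega,0)=\bar E$. Our bounded case extends that observation.

The closest earlier work on item 1 is a later paper of the same authors \cite{GPT24}, which gives a simpler construction of calibrated configurations, without Mather measures. They are obtained there as limits of monotone configurations joining two distant points, assuming the weak twist condition and $\inf_xE(x,x)>\bar E$. We take the same kind of limit, but of \emph{almost} optimal configurations. These exist by the definition of an infimum, so both assumptions and the ordering arguments become unnecessary.

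Section~\ref{sec:cal} contains a compactness lemma and the proof of theorem~\ref{thm:1}. In section~\ref{sec:boxes}, we check that locally transversally constant Lagrangians are repetitive. Theorem~\ref{thm:2} is proved in section~\ref{sec:one}. We use no result of the papers above.

\section{Calibrated configurations in any dimension}\label{sec:cal}

Subtracting a constant from $L$ changes neither the hypotheses, nor the calibrated configurations, nor the minimizing measures. In all proofs we therefore assume
\[
\bar E=0,\qquad\text{that is,}\qquad e_n/n\to0.
\]

\subsection{Almost calibrated configurations and their limits}

For $\delta\geq0$, say that a finite or infinite configuration is \emph{$\delta$-calibrated} for $E_\omega$ if $E_\omega(x_m,\ldots,x_n)\leq S_\omega(x_m,x_n)+\delta$ for all its indices $m<n$. Since $S_\omega(x_m,x_n)\leq E_\omega(x_m,\ldots,x_n)$ always holds, $0$-calibrated means calibrated.

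\begin{lemma}\label{lem:limit}
There are constants $A,D>0$, depending only on the model, with the following properties.
\begin{enumerate}
\item For all $\omega,x,y$, one has $-E_\omega(y,x)\leq S_\omega(x,y)\leq A(1+\|y-x\|)$.
\item Every $1$-calibrated configuration satisfies $\|x_{k+1}-x_k\|\leq D$ for all $k$.
\item Let $\omega_j\to\omega$ and $\delta_j\to0$. Let $\{x^j_k\}_{|k|\leq j}$ be $\delta_j$-calibrated for $E_{\omega_j}$, with $\|x_0^j\|\leq D$. Then a subsequence converges pointwise to a configuration $\{x_k\}_{k\in\Z}$ calibrated for $E_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item 1.} Let $A$ bound $|L|$ on $\Omega\times\{\|t\|\leq1\}$. The upper bound follows by cutting the segment from $x$ to $y$ into $\lfloor\|y-x\|\rfloor+1$ equal steps. A closed configuration with $n$ steps and energy $c$ can be repeated $q$ times, so $qc\geq e_{qn}$, and $q\to+\infty$ gives $c\geq0$. The lower bound follows by closing any configuration from $x$ to $y$ with the step $(y,x)$.

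\emph{Item 2.} By superlinearity, there is $D$ such that $L(\omega,t)>A(1+\|t\|)+1$ whenever $\|t\|>D$. By item 1, such a step $t$ cannot occur in a $1$-calibrated configuration.

\emph{Item 3.} For large $j$, item 2 gives $\|x_k^j\|\leq(|k|+1)D$, so a diagonal subsequence converges pointwise to some $\{x_k\}_{k\in\Z}$. Let $m<n$ and let $(y_0,\ldots,y_p)$ join $x_m$ to $x_n$. For large $j$,
\[
E_{\omega_j}(x_m^j,\ldots,x_n^j)\leq E_{\omega_j}(x_m^j,y_1,\ldots,y_{p-1},x_n^j)+\delta_j.
\]
By continuity, $E_\omega(x_m,\ldots,x_n)\leq E_\omega(y_0,\ldots,y_p)$.
\end{proof}

\subsection{Minimizing measures and the Mather set}

Theorem~\ref{thm:1} follows from item 2 of lemma~\ref{lem:limit} and the next proposition, which also keeps the configuration inside the Mather set.

\begin{proposition}\label{prop:mather}
Let $\mu$ be a minimizing measure and $M:=pr(\supp\mu)$. Then $M$ is compact, and every $\omega\in M$ admits a calibrated configuration $\{x_k\}_{k\in\Z}$ such that $x_0=0$ and $\tau_{x_k}(\omega)\in M$ for all $k$.
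\end{proposition}

We first construct approximate sub-actions. Observe that $\mu$ is holonomic exactly when its images under $(\omega,t)\mapsto\omega$ and $(\omega,t)\mapsto\tau_t(\omega)$ coincide. The defining identity then holds for every bounded Borel function $f$.

\begin{lemma}\label{lem:sub}
For every $\epsilon>0$ there is a bounded Borel function $u_\epsilon:\Omega\to\R$ such that
\[
g_\epsilon(\omega,t):=L(\omega,t)+\epsilon+u_\epsilon(\omega)-u_\epsilon(\tau_t(\omega))\geq0
\]
everywhere. Every holonomic $\mu$ satisfies $\int g_\epsilon\,d\mu=\int L\,d\mu+\epsilon$, and hence $\int L\,d\mu\geq0$.
\end{lemma}

\begin{proof}
Define
\[
u_\epsilon(\omega):=\inf\big\{E_\omega(y_0,\ldots,y_n)+n\epsilon\ :\ n\geq0,\ y_n=0\big\}.
\]
Then $\inf_n(e_n+n\epsilon)\leq u_\epsilon\leq0$, and the lower bound is finite because $e_n/n\to0$. As an infimum of continuous functions, $u_\epsilon$ is upper semi-continuous, hence Borel. If $y_n=0$, stationarity gives
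\[
E_{\tau_t(\omega)}(y_0-t,\ldots,y_n-t,0)=E_\omega(y_0,\ldots,y_n)+L(\omega,t).
\]
Thus $u_\epsilon(\tau_t(\omega))\leq u_\epsilon(\omega)+L(\omega,t)+\epsilon$. The last assertions follow by integrating and letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:mather}]
\emph{Part 1. A random configuration.} Let $\nu:=pr_*\mu$ and disintegrate $\mu(d\omega,dt)=\nu(d\omega)P(\omega,dt)$. Consider the Markov transition from $(\omega,t)$ to $(\tau_t(\omega),t')$, where $t'$ has law $P(\tau_t(\omega),\cdot)$. It preserves $\mu$, because $\tau_t(\omega)$ has law $\nu$ under $\mu$. By Kolmogorov's extension theorem, there is thus a random sequence $(\omega_k,t_k)_{k\in\Z}$ in which each term has law $\mu$ and, almost surely, $\omega_{k+1}=\tau_{t_k}(\omega_k)$ for all $k$. Define $x_0=0$ and $x_{k+1}=x_k+t_k$ for $k\in\Z$. Almost surely, for all $k$,
\[
\tau_{x_k}(\omega_0)=\omega_k\in M\qquad\text{and}\qquad E_{\omega_0}(x_k,x_{k+1})=L(\omega_k,t_k).
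\]

\emph{Part 2. It is almost surely calibrated.} Since $\mu$ is minimizing, $\int\sum_{j\geq1}g_{2^{-j}}\,d\mu=1$. Hence, almost surely, $g_{2^{-j}}(\omega_k,t_k)\to0$ as $j\to+\infty$, for all $k$. Fix such a realization. Let $m<n$ and let $(y_0,\ldots,y_p)$ join $x_m$ to $x_n$. Summing the definition of $g_\epsilon$ along $(x_m,\ldots,x_n)$, and the inequality $g_\epsilon\geq0$ along $(y_0,\ldots,y_p)$, we get
\begin{align*}
E_{\omega_0}(x_m,\ldots,x_n)+(n-m)\epsilon-\sum_{k=m}^{n-1}g_\epsilon(\omega_k,t_k)&=u_\epsilon(\omega_n)-u_\epsilon(\omega_m)\\
&\leq E_{\omega_0}(y_0,\ldots,y_p)+p\epsilon.
\end{align*}
Taking $\epsilon=2^{-j}\to0$ shows that $\{x_k\}$ is calibrated for $E_{\omega_0}$.

\emph{Part 3. Passing to the support.} By item 2 of lemma~\ref{lem:limit}, $\|t_0\|\leq D$ almost surely. So $\supp\mu$ and $M$ are compact. Let $G$ be the set of environments admitting a configuration as in the statement. It is closed, by item 3 of lemma~\ref{lem:limit} and because $M$ is closed. It contains $\omega_0$ almost surely. The closed set $G\times\R^d$ has therefore full $\mu$-measure and contains $\supp\mu$, which means that $M\subset G$.
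\end{proof}

The next lemma, a Krylov-Bogolyubov argument, produces minimizing measures in a prescribed part of $\Omega$.

\begin{lemma}\label{lem:KB}
Let $K\subset\Omega$ be compact. Suppose that, for each $n\geq1$, we have an environment $\omega_n$ and points $x_0^n,\ldots,x_n^n$ with $\tau_{x_k^n}(\omega_n)\in K$ for all $k$, and that
\[
\limsup_{n\to+\infty}\frac1nE_{\omega_n}(x_0^n,\ldots,x_n^n)\leq0.
\]
Then $K$ meets the projected Mather set. In particular, minimizing measures exist.
\end{lemma}

\begin{proof}
The probabilities
\[
\mu_n:=\frac1n\sum_{k=0}^{n-1}\delta_{(\tau_{x_k^n}(\omega_n),\,x_{k+1}^n-x_k^n)}
\]
are carried by $K\times\R^d$ and satisfy $\limsup\int L\,d\mu_n\leq0$. As $L$ is bounded from below and has compact sublevel sets, they are tight. By Prokhorov's theorem, a subsequence converges against bounded continuous functions to a probability $\mu$, whose support lies in $K\times\R^d$. For $f\in C^0(\Omega)$, the integral of $f(\tau_t(\omega))-f(\omega)$ against $\mu_n$ telescopes and is at most $2\|f\|_\infty/n$ in absolute value. So $\mu$ is holonomic. Moreover $\int\min(L,c)\,d\mu\leq0$ for every $c$, so $\int L\,d\mu\leq0$. By lemma~\ref{lem:sub}, $\mu$ is minimizing. For the last assertion, take $K=\Omega$ and configurations of energy at most $e_n+1$.
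\end{proof}

\section{Flow boxes and repetitive Lagrangians}\label{sec:boxes}

From now on $d=1$. The only purpose of this section is to relate repetitivity to the definitions of \cite[section 3.2]{GPT17}, which we now restate. Write $B_r:=(-r,r)$ and $\tau(t,\omega):=\tau_t(\omega)$.

\begin{definition}
\
\begin{enumerate}
\item A flow box is an open set $\tau(B_r\times\Xi)$ such that $\Xi\subset\Omega$ is compact with a basis of clopen subsets, and $\tau$ is a homeomorphism from $B_r\times\Xi$ onto its image. The pair $(t,\xi)$ is the pair of coordinates of $\tau_t(\xi)$.
\item A flow box decomposition is a cover of $\Omega$ by flow boxes $U_i=\tau(B_{r_i}\times\Xi_i)$ for which there are constants $a_{ij}$ such that any point of $U_i\cap U_j$ with coordinates $(t,\xi)$ in $U_i$ has coordinates $(t-a_{ij},\tau_{a_{ij}}(\xi))$ in $U_j$.
\item A slice of $U_i$ is a set $\tau_s(C)$ with $|s|<r_i$ and $C$ clopen in $\Xi_i$. A flow box $\tau(B_r\times\Xi)$ is compatible with the decomposition if, for every $|t|<r$, the set $\tau_t(\Xi)$ is a slice of some $U_i$.
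\item $L$ is locally transversally constant if there is a flow box decomposition such that, for every compatible flow box $\tau(B_r\times\Xi)$,
\[
\forall\,\omega,\omega'\in\Xi,\ \forall\,|x|,|y|<r,\qquad E_{\omega'}(x,y)=E_\omega(x,y).
\]
\end{enumerate}
\end{definition}

The proof below amounts to finding compatible boxes of any length through any point. Their existence is stated as a standard fact in \cite{GPT17}; we supply the details.

\begin{lemma}\label{lem:rep}
A locally transversally constant Lagrangian is repetitive.
\end{lemma}

\begin{proof}
If some point has a period $p>0$, its orbit is compact and dense, hence equal to $\Omega$, and $T=p$ works. Assume that there is no periodic point, and fix $\omega\in\Omega$ and $r>0$.

\emph{Part 1. Two facts on slices.} (a) If $\Sigma$ is a slice, the map $\tau:\R\times\Sigma\to\Omega$ is open. Indeed, near any point it is a flow box chart composed with translations in time.

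(b) A nonempty slice $\Sigma$ contained in $U_j$ is a slice of $U_j$. Indeed, the change of coordinates gives $\Sigma=\tau_s(C)$ with $|s|<r_j$ and $C\subset\Xi_j$ compact. By (a), $\tau((s+B_\epsilon)\times C)$ is open. For small $\epsilon$ we may read this in the chart of $U_j$, and so $C$ is open in $\Xi_j$.

\emph{Part 2. A compatible box through $\omega$.} By compactness, there is $\eta>0$ such that the shortened boxes $U_i':=\tau(B_{r_i-\eta}\times\Xi_i)$, with $r_i>\eta$, still cover $\Omega$. The point $\omega$ lies in slices of arbitrarily small diameter. Choose one, $\Xi$, so small that
\begin{itemize}
\item[--] for every $|t|\leq r$, the set $\tau_t(\Xi)$ is contained in some $U_i'$;
\item[--] for every $t\in[\eta,2r]$, the sets $\tau_t(\Xi)$ and $\Xi$ are disjoint.
\end{itemize}
This is possible because $\tau$ is uniformly continuous on $[-2r,2r]\times\Omega$, the cover $\{U_i'\}$ has a Lebesgue number, and $\omega$ is outside the compact set $\tau([\eta,2r]\times\{\omega\})$.

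Suppose that $|t|\leq r$ and that $\tau_t(\Xi)$ is a slice. By (b), $\tau_t(\Xi)=\tau_s(C)$ for some $i$, some $C$ clopen in $\Xi_i$ and some $|s|<r_i-\eta$. Hence, for $0<|h|\leq\eta$, the set $\tau_{t+h}(\Xi)$ is a slice of $U_i$ disjoint from $\tau_t(\Xi)$. Starting from $t=0$, we find by induction that $\tau_t(\Xi)$ is a slice for all $|t|\leq r$. We also find that $\tau_t(\Xi)\cap\Xi=\emptyset$ for $0<t\leq\eta$, hence for $0<t\leq2r$. So $\tau$ is injective on $B_r\times\Xi$. By (a), $\tau(B_r\times\Xi)$ is a flow box, and it is compatible.

\emph{Part 3. Conclusion.} By minimality every orbit meets this box, hence meets $\Xi$. The open sets $\tau(B_T\times\Xi)$, $T>0$, thus increase to $\Omega$, and one of them equals $\Omega$. For this $T$ and any $\omega'$, there is $|s|<T$ with $\tau_s(\omega')\in\Xi$. Then $E_{\omega'}(x+s,y+s)=E_{\tau_s(\omega')}(x,y)=E_\omega(x,y)$ for $|x|,|y|<r$.
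\end{proof}

\section{Calibrated configurations and the Mather set in dimension one}\label{sec:one}

The two items of theorem~\ref{thm:2} are proved independently. Both use the fact that a configuration on the line with jumps at most $D$ comes within $D$ of every point that it passes over. The constants $A$ and $D$ are those of lemma~\ref{lem:limit}.

\begin{proof}[Proof of theorem~\ref{thm:2} -- Item 1]
Fix $\omega$. For $j\geq1$, let $a=(j+1)D$. As $S_\omega$ is finite, there is a configuration $(y_0,\ldots,y_N)$ from $-a$ to $a$ with energy at most $S_\omega(-a,a)+1/j$. It is $1/j$-calibrated: otherwise, replacing one of its pieces would bring its energy below $S_\omega(-a,a)$. Its jumps are thus at most $D$, so $|y_p|\leq D$ for some $p$, and necessarily $p\geq j$ and $N-p\geq j$. Set $x_k^j:=y_{p+k}$ for $|k|\leq j$. By item 3 of lemma~\ref{lem:limit}, a subsequence converges to a calibrated configuration for $E_\omega$, with $|x_0|\leq D$ and jumps at most $D$.
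\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:2} -- Item 2]
By lemma~\ref{lem:rep}, $L$ is repetitive. Lemma~\ref{lem:KB} provides a minimizing measure $\mu$. Let $M:=pr(\supp\mu)$ and $\omega\in M$. By proposition~\ref{prop:mather}, $M$ is compact and there is a calibrated configuration $\{x_k\}_{k\in\Z}$ for $E_\omega$ with $x_0=0$ and $\tau_{x_k}(\omega)\in M$ for all $k$. Its jumps are at most $D$.

\emph{Case 1. The configuration is unbounded.} Say $\sup_kx_k=+\infty$, the other case being symmetric. Every $s\geq0$ is within $D$ of some $x_k$, so the half-orbit $\{\tau_s(\omega):s\geq0\}$ lies in the compact set $\tau([-D,D]\times M)$. This half-orbit is dense, since its limit points as $s\to+\infty$ form a nonempty closed invariant set. Hence $\Omega=\tau([-D,D]\times M)$, and $R=D$ works.

\emph{Case 2. The configuration is bounded.} Say $|x_k|<r$ for all $k$, and let $T$ be given by repetitivity for $\omega$ and $r$. For any $\omega'\in\Omega$, there is $|s|\leq T$ such that, for all $n\geq1$,
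\[
E_{\omega'}(x_0+s,\ldots,x_n+s)=E_\omega(x_0,\ldots,x_n)=S_\omega(0,x_n)\leq A(1+r).
\]
Let $R:=T+r$. The points $\tau_{x_k+s}(\omega')$ lie in the compact arc $K:=\tau([-R,R]\times\{\omega'\})$. By lemma~\ref{lem:KB}, $K$ meets the projected Mather set.
\end{proof}

We end with two comments on the hypotheses. First, the proof of item 1 involves a single environment and does not use minimality. It applies to any continuous $E:\R\times\R\to\R$ that is bounded from below, bounded on $\{|y-x|\leq1\}$ and superlinear, with $\bar E$ computed from $E$ alone. The existence of calibrated configurations in this generality is mentioned as unknown in the introduction of \cite{GPT17}.

Second, repetitivity is used only in case 2, and it cannot simply be dropped from item 2. As noted in \cite{GPT17}, if $\lambda=0$ in example~\ref{ex:FK} and $V$ has a unique minimum point on $\mathbb{T}^2$, the projected Mather set is that single point. But case 2 can sometimes be excluded directly. In example~\ref{ex:FK}, without normalizing $\bar E$, the configuration $x_k=k\lambda$ gives $\bar E\leq\max V$, while
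\[
E_\omega(x_0,\ldots,x_n)\geq n\big(\tfrac12\lambda^2+\min V\big)-\lambda(x_n-x_0)
\]
for every configuration. If $\frac12\lambda^2>\max V-\min V$, then $E_\omega(x_0,\ldots,x_n)-n\bar E\to+\infty$ along any bounded configuration, which therefore cannot be calibrated. For such $\lambda$, the projected Mather set meets all orbits uniformly, whatever the minimal flow and the continuous potential.

\end{document}
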